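\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[OT2,T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\Qpur}{\breve{\mathbb Q}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathbb D}
\newcommand{\Bt}{\widetilde{\mathbf B}}
\newcommand{\BdR}{\mathbf B_{\mathrm{dR}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\Dst}{D_{\mathrm{st}}}
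\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Ddag}{\mathbf D^\dagger}
\newcommand{\Drig}{\mathbf D_{\mathrm{rig}}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\mfp}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title[Bounded Ranks over Ramified Fields]{Mazur's Criterion for Bounded Ranks of Abelian Varieties over Ramified Fields, at Primes with Arbitrary Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a number field $F$, and let $F_\infty=\bigcup F_n$ be the cyclotomic $\Zp$-extension. When $A$ has good ordinary reduction above $p$, Mazur showed that the Selmer coranks over the $F_n$ are bounded as soon as the Selmer group of one character is finite. We prove a theorem of this kind for all $A$, $F$ and $p$. It suffices to test one level $n\ge 2u+8$ in each residue class modulo $d$, where $u$ bounds the ramification of a field of semistable reduction, and $d$ is an explicit local invariant which is at most $2$ for elliptic curves.

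In the second part, we lower the level for supersingular elliptic curves. In the ramified setting studied by B.~D.~Kim, with $p$ odd, any one non-trivial character suffices if the curve has no formal complex multiplication, and two characters suffice in general. No condition on $a_p$, on the formal logarithm or on $\mu$-invariants is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for this paper is a theorem of Mazur (\cite{Mazur}). Let $A$ be an abelian variety over a number field $F$, and let $F_n$ be the layers of the cyclotomic $\Zp$-extension $F_\infty/F$. Define integers $c_n\ge0$ by
\[ \corank_{\Zp}\Sel_p(A[p^\infty]/F_n)=c_0+\sum_{j=1}^n c_j\,p^{j-1}(p-1). \]
So $c_n=0$ means that $\Sel_p(A[p^\infty]/F_n)^\chi$ is finite for the primitive characters $\chi$ of $\Gal(F_n/F)$. We say that $A$ has \emph{bounded Selmer corank} if $c_n=0$ for all large $n$. In that case $\Sha(A/F_n)[p^\infty]^\chi$ is finite for all large $n$ and all primitive $\chi$, and $A(F_\infty)$ has finite rank. Since its torsion is finite (\cite{Ribet}), $A(F_\infty)$ is then finitely generated. Mazur's theorem says that if $A$ has good ordinary reduction above $p$, and $c_n=0$ for a single $n$, then $A$ has bounded Selmer corank.

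Without the ordinary hypothesis, most of what is known requires $p$ to be unramified in $F$. For elliptic curves over $\Q$, boundedness follows from Kato and Rohrlich (\cite{Kato}, \cite{Rohrlich}), and the algebraic theory at supersingular primes is due to Perrin-Riou, Kobayashi and Sprung (\cite{PR}, \cite{Kobayashi}, \cite{Sprung}). Iovita and Pollack (\cite{IP}) treat fields in which $p$ splits completely, and Lei and Ponsinet (\cite{LP}) give conditions for boundedness for supersingular abelian varieties at unramified primes. Forr\'as and Lei (\cite{FL}) study CM elliptic curves at potentially supersingular primes.

B.~D.~Kim (\cite{Kim}) asked for an analogue of Mazur's theorem at non-ordinary primes, and took up the ramified case. He assumes that $F_\infty$ has one prime $\mfp$ above $p$, and that $F_{\infty,\mfp}/\Qp$ is totally ramified and abelian. From the vanishing of one $c_n$ he obtains a bound of order $p^n$ for the corank (\cite[Theorem~1.1]{Kim}; see \cite{IK} for higher dimensions). For a supersingular elliptic curve he obtains boundedness under further hypotheses (\cite[Theorem~1.2]{Kim}): both $a_p$ and a parameter of the formal logarithm are divisible by a high power of $p$, certain local points generate, and two characteristic series have small $\mu$-invariants.

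Our first theorem holds for any dimension, reduction and ramification. It involves two local invariants, defined in Section~\ref{Reduction}. The integer $u$ bounds the upper ramification of a field over which $\Res_{F/\Q}A$ is semistable at $p$. The integer $d$ is the residue degree of a field which splits the Lie algebra of inertia. For an elliptic curve $d\le2$, and $d=1$ if there is no formal complex multiplication at the potentially supersingular primes.

\begin{theorem}\label{Main}
Let $A$, $F$ and $p$ be arbitrary. There are integers $r_i\ge0$, for $i\in\Z/d\Z$, such that
\[ c_n\ \ge\ r_{n\bmod d}\qquad\text{for every } n\ge 2u+8, \]
with equality for all large $n$. In particular, $A$ has bounded Selmer corank if and only if each residue class modulo $d$ contains an $n\ge 2u+8$ with $c_n=0$.
\end{theorem}

The point of the theorem is the inequality and its explicit range. Both $u$ and $d$ are bounded in terms of $p$, $\dim A$ and $[F:\Q]$, so the levels to be tested do not depend on the global arithmetic of $A$.

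In the second part (Section~\ref{Low}) we reach the lowest levels. The next theorem is in Kim's setting, and its $\nu$ is his $N$.

\begin{theorem}\label{KimSetting}
Suppose that $p$ is odd, that $F_\infty$ has only one prime $\mfp$ above $p$, and that $F_{\infty,\mfp}/\Qp$ is totally ramified and abelian. Put $\nu=1+v_p([F:\Q])$. Let $E/F$ be an elliptic curve with good supersingular reduction at $\mfp$, and let $M$ be the endomorphism algebra of its formal group over $\Qpbar$. Then $E$ has bounded Selmer corank in each of the following cases.
\begin{enumerate}[(a)]
\item $M=\Qp$, and $c_n=0$ for one $n\ge1$.
\item $M=\Qp$, $c_0=0$, and the unramified quadratic twist of $V_pE|_{G_{F_\mfp}}$ is not isomorphic to a $\Gal(F_\mfp/\Qp)$-conjugate of $V_pE|_{G_{F_\mfp}}$.
\item $M/\Qp$ is ramified quadratic, and $c_n=0$ for one $n\ge\nu$.
\item $M/\Qp$ is unramified quadratic, and $c_n=0$ for one even and one odd $n\ge\nu$.
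\end{enumerate}
\end{theorem}

Cases (a), (c) and (d) cover all curves, and in each of them the condition on $c_n$ is also necessary. In (a), Kim's bound of order $p^n$ becomes $O(1)$. For curves which are generic above $p$, Mazur's statement holds unchanged over any number field.

\begin{theorem}\label{Generic}
Let $F$ and $p$ be arbitrary, and let $E/F$ have good supersingular reduction at every prime above $p$. Suppose that the formal groups of the curves $E^\tau$, for $\tau:F\to\Qpbar$, have no complex multiplication and are pairwise non-isogenous over $\Qpbar$. If $c_n=0$ for one $n\ge0$, then $E$ has bounded Selmer corank.
\end{theorem}

We do not prove that one arbitrary character suffices for every abelian variety. Section~\ref{Limits} says what is missing.

We construct no local points. Instead we attach to each local Iwasawa class an element of the overconvergent $(\varphi,\Gamma)$-module whose values are the twisted dual exponentials of the class (Proposition~\ref{Mellin}). This element is bounded near the boundary of the unit disc, so the determinants which compute $c_n$ eventually vanish on whole residue classes. It also converges on an explicit annulus, which carries the vanishing down to an explicit level.

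Several ideas come from earlier work. Berger (\cite{Berger-UN}) studied universal norms through the values of elements of $(\varphi,\Gamma)$-modules. Lei, Loeffler and Zerbes (\cite{LLZ}) applied the Mellin transform to Wach modules. Rodrigues Jacinto (\cite{RJ}) used the connection on a de Rham module to interpolate near highly ramified characters. Our operator $J$ is a differential-operator form of Colmez's direct image under a diffeomorphism (\cite{Colmez-Mir}), and its boundedness follows his description of overconvergent elements by growth conditions (\cite{Colmez-EV}). Proposition~\ref{Refined} uses local conditions of the kind introduced by Pottharst (\cite{Pottharst}).

\section{Reduction types, and the invariants $u$ and $d$}\label{Reduction}

Throughout, $B=\Res_{F/\Q}A$, $g=\dim B$ and $V=V_pB$. We write $C=\mathbb C_p$, $\Qpur$ for the completed maximal unramified extension of $\Qp$, and $\Fr$ for its Frobenius.

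\begin{definition}
\begin{enumerate}[(a)]
\item Fix a finite Galois extension $L/\Qp$ over which $B$ is semistable, and an integer $u\ge0$ such that the upper ramification group $\Gal(L/\Qp)^u$ is trivial.
\item Let $\mathfrak i\subset\End(V)$ be the Lie algebra of the image of the inertia group at $p$. It acts on the semisimplification $V^{ss}$ of the $\mathfrak i$-module $V$ through a reductive Lie algebra. Choose a Cartan subalgebra of the latter, let $M/\Qp$ be the splitting field of its action on $V^{ss}$, and let $d$ be the residue degree of $M$.
\end{enumerate}
\end{definition}

We can take $L$ of degree bounded in terms of $g$, so $u$ is bounded in terms of $p$ and $g$. The group $\Gal(M/\Qp)$ permutes the weights of $V^{ss}$ faithfully, so $d$ divides $\operatorname{lcm}(1,\dots,2g)$.

Suppose $A=E$ is an elliptic curve. On an open subgroup, $V$ is the sum of the $V_\tau=V_pE^\tau$ for $\tau:F\to\Qpbar$. If $E^\tau$ is potentially ordinary or multiplicative, the constituents of $V_\tau$ are lines. If it is potentially supersingular, Serre's theorem (\cite[Ch.~IV, A.2.2]{Serre}) says that the image of $\mathfrak i$ in $\End(V_\tau)$ is everything when the formal group has no complex multiplication, and is the quadratic field of formal complex multiplication otherwise. So the simple factors of the reductive algebra are copies of $\mathfrak{sl}_2(\Qp)$, and we take for $M$ the compositum of these quadratic fields. This gives $d\le2$, and agrees with the notation of Theorem~\ref{KimSetting}.

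We return to the general case. Write $\DdR=\DdR(V)$, taken over $\Qp$. It has $\Fil^{-1}=\DdR$ and $\Fil^1=0$, so
\begin{equation}\label{Lattice}
\BdR^+\otimes V=\{x\in\BdR^+\otimes\DdR \;:\; x\bmod t\in C\otimes\Fil^0\}.
\end{equation}
Reduction modulo $t$ gives a Galois equivariant map $\pi:C\otimes V\to C\otimes\DdR$, whose kernel is the part of Hodge--Tate weight $1$. We also write $\pi$ for its exterior powers, and set
\[ W_k=\bigl(\Qpur\otimes\textstyle\bigwedge^kV\bigr)\cap\ker\pi. \]

\begin{lemma}\label{Period}
We have $\Fr^d(W_k)=W_k$, where $\Fr$ acts on the first factor.
\end{lemma}

\begin{proof}
The space $W_k$ is stable under inertia. Let $U$ be any $\mathfrak i$-submodule of $\Qpur\otimes\bigwedge^kV$. It is stable under an open subgroup of inertia, so $C\otimes_{\Qpur}U$ is the sum of its Hodge--Tate components. Hence $U\subset W_k$ if and only if the weight $0$ does not occur in $C\otimes_{\Qpur}U$. This condition depends only on the isomorphism classes of the irreducible constituents of $U$.

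It is therefore enough to show that each irreducible constituent $S$ of $\Qpur\otimes\bigwedge^kV$ is isomorphic to its twist by $\Fr^d$. By highest weight theory, the constituents of $M\otimes\bigwedge^kV$ are absolutely irreducible. Also $\Fr^d$ extends to an automorphism of $M\Qpur$ which fixes $M$. So $S$ and its twist have a common constituent over $M\Qpur$, and being irreducible they are isomorphic.
\end{proof}

\section{$(\varphi,\Gamma)$-modules for ramified extensions}\label{Rings}

Our references are \cite{Berger-1}, \cite{CC-1} and \cite{Colmez-EV}. We need explicit radii of convergence, so we go over part of the construction.

\subsection{An explicit annulus}

Let $\zeta_n$ be a compatible system of primitive $p^n$-th roots of unity, and let $K_n=\Qp(\zeta_n)$. For $a\in\Zp^\times$, let $\sigma_a$ be the corresponding element of $\Gal(K_\infty/\Qp)$. Put $\varepsilon=(\zeta_n)\in C^\flat$, $X=[\varepsilon]-1$ and $t=\log(1+X)$. Normalize the valuation $v$ of $C^\flat$ by $v(\varepsilon-1)=1$.

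Let $\Bt^r$ be the completion of $W(\OO_{C^\flat})[1/p,1/[\varepsilon-1]]$ for the multiplicative norms
\[ \Bigl|\sum p^i[x_i]\Bigr|_s=\sup_i p^{-i-sv(x_i)},\qquad 0<s\le r. \]
These rings inject into one another as $r$ decreases, and $\varphi:\Bt^r\to\Bt^{r/p}$ is an isomorphism with $|\varphi x|_{s/p}=|x|_s$. Let $\Bt^\dagger\subset W(C^\flat)[1/p]$ be the field of overconvergent elements. They lie in some $\Bt^r$ and have bounded norms as $s\to0$.

We adjoin the variable $\ell=\log[\varepsilon-1]$, with $\varphi\ell=p\ell$, and put $\log X=\ell+\log(X/[\varepsilon-1])$. If $s_n:=v_p(\zeta_n-1)\le r$, then $\varphi^{-n}$ induces a Galois equivariant map $\iota_n:\Bt^r[\ell]\to\BdR^+$.

For $r<1$, let $\RR^r\subset\Bt^r$ be the ring of analytic functions over $\Qp$ on the annulus $0<v_p(X)\le r$. Let $\RR=\bigcup\RR^r$, and let $\RR^+$ be the ring of functions on the open unit disc.

\begin{notation}
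We put $q=p^u$, $m=u+4$ and $\rho=p^{-u-2}$. Let $L_\infty=LK_\infty$ and $H=\Gal(L_\infty/K_\infty)$. For $n\ge m$ let $\Gamma_n=\Gal(L_\infty/\Qp)^n$, in the upper numbering. This group fixes $L$, and we identify it with $1+p^n\Zp$.
\end{notation}

The field of norms $\mathbf E_L$ of $L_\infty$ is Galois over $\mathbb F_p((X))$ with group $H$, and its formation respects the ramification filtrations (\cite[\S3.3]{Wintenberger}). The Herbrand function of $K_\infty/\Qp$ takes an integer $j\ge0$ to $p^j-1$. Hence $H^{q-1}=1$, which has two consequences. First, the different of $\mathbf E_L$ divides $X^q$. Second, the Herbrand function of $\mathbf E_L/\mathbb F_p((X))$ has slope equal to the ramification index beyond $q-1$, so $\Gamma_m$ acts trivially on $\OO_{\mathbf E_L}/X^{p^m-q}$.

Write $\OO_{\mathbf E_L}=\mathbb F_p[[X]][\bar y]$. Lift the minimal polynomial of $\bar y$ to a monic $P(X,Y)\in\Zp[[X]][Y]$, and let $y\in W(C^\flat)$ be the root of $P$ lifting $\bar y$. Then $\RR[y]$ is the usual Robba ring of $L$, and in $\Zp[[X]][y]$ we have
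\begin{equation}\label{Different}
X^q\in\bigl(P_Y(X,y),\,p\bigr).
\end{equation}

\begin{lemma}\label{Discs}
Let $r\le\rho$.
\begin{enumerate}[(a)]
\item The element $y$ lies in $\Bt^r$. The ring $\RR_L^r=\RR^r[y]$ is Galois stable, it is the ring of functions on a finite \'etale cover $\mathcal Y$ of the annulus, and $\RR_L^{r/p}=\bigoplus_{j=0}^{p-1}(1+X)^j\varphi(\RR_L^r)$.
\item A point $(X_0,y_0)$ of $\mathcal Y$ with $v_p(X_0)=s$ lies in a $\Gamma_m$-stable disc $\Delta\subset\mathcal Y$, which $X$ maps isomorphically onto $\{v_p(X-X_0)\ge3qs\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s\le\rho$ we have $qs\le1/4$. By \eqref{Different}, $v_p(P_Y)\le qs$ at the points of $P=0$ with $v_p(X)=s$, so the cover is \'etale. For the same reason, Newton's iteration converges when it is started at a root modulo $p$, and it moves the starting value by an amount of valuation at least $1-qs$. We apply it to $P(X,Y)$ at $[\bar y]$ in $\Bt^r$; to $P(\sigma X,Y)$ at a lift of $\sigma\bar y$ to $\Zp[[X]][y]$, in $\RR_L^r$; and to $P(\varphi X,Y)$ at $y^p$ in $\RR_L^{r/p}$. The iterations also converge $p$-adically, so the limits are $y$, $\sigma y$ and $\varphi y$. Finally, $\RR^{r/p}\otimes_\varphi\RR_L^r\to\RR_L^{r/p}$ is a map of finite \'etale covers of an annulus. It is an isomorphism near the boundary, hence everywhere.

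(b) By Hensel's lemma, over the given disc $P$ has a unique root with $v_p(Y-y_0)>qs$, and this root is analytic in $X$. Its graph is $\Delta$. For $\gamma\in\Gamma_m$, at the points of $\Delta$ we have
\[ v_p(\gamma X-X)\ge\min(p^ms,1)\ge3qs,\qquad v_p(\gamma y-y)\ge\min\bigl((p^m-q)s,\,1-qs\bigr)>qs. \]
So $\gamma$ preserves $\Delta$.
\end{proof}

\subsection{Iwasawa cohomology and dual exponentials}

Let $\Dst$ be the $(\varphi,N)$-module of $V$ over $L$, a vector space over the maximal unramified subfield $L_0$. Since $B$ is an abelian variety, $N^2=0$. For $r\le\rho$ we put
\[ \cS^r=\RR_L^r\oplus\RR_L^r\log X,\qquad \NN^r=(\cS^r\otimes_{L_0}\Dst)^{N=0,\,H}\subset\Bt^r[\ell,1/t]\otimes V. \]
The group $\Zp^\times$ acts on $\NN^r$. By Lemma~\ref{Discs}(a), $\NN^{r/p}=\bigoplus_{j=0}^{p-1}(1+X)^j\varphi(\NN^r)$, and the component $j=0$ defines $\psi:\NN^{r/p}\to\NN^r$.

For $s_n\le r$, let $\theta_n$ be $\iota_n$ modulo $t$, as a map $\cS^r\to C$ or $\NN^r\to C\otimes\DdR$. On $\cS^r$ it is evaluation at a point of $\mathcal Y$ above $\zeta_n-1$. If $n\ge m$, then $\Gamma_n$ fixes this point, because it preserves the disc $\Delta$ and fixes the $X$-coordinate. Hence $\theta_n(\NN^r)\subset K_n\otimes\DdR$. From $\theta_{n+1}\varphi=\theta_n$ we then get
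\begin{equation}\label{Trace}
\theta_n\circ\psi=p^{-1}\Tr_{K_{n+1}/K_n}\circ\,\theta_{n+1}.
\end{equation}

Let $\Ddag\subset\Bt^\dagger\otimes V$ be the overconvergent $(\varphi,\Gamma)$-module of $V$. It is a vector space over the bounded subring of $\RR$, and $\Bt^\dagger\otimes\Ddag=\Bt^\dagger\otimes V$ (\cite{CC-1}). Put $\Drig=\RR\otimes\Ddag$. We use two known results.

\begin{proposition}\label{Known}
\begin{enumerate}[(a)]
\item \textup{(Berger \cite{Berger-1}, \cite{Berger-2}, together with \eqref{Lattice})} $\Drig$ is the set of $x\in\bigcup_r\NN^r$ such that $\theta_n(x)\in K_n\otimes\Fil^0$ for all large $n$.
\item \textup{(Fontaine, Cherbonnier--Colmez \cite{CC-2})} There is a $\Zp^\times$-equivariant identification $\HIw(K_\infty,V)=(\Ddag)^{\psi=1}$. For a class $z=(z_n)$ and all large $n$, we have $\exp^*(z_n)=p^{-n}\theta_n(z)$.
\end{enumerate}
\end{proposition}

Since $\psi z=z$ and $\psi$ enlarges the annulus, every Iwasawa class $z$ lies in $\NN^\rho$. By \eqref{Trace}, the formula in (b) then holds for all $n\ge m$. For a character $\chi$ of $(\Z/p^n\Z)^\times$ we put
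\[ e_\chi(z)=\sum_{a\in(\Z/p^n\Z)^\times}\chi(a)^{-1}\sigma_a\exp^*(z_n)\ \in\ \Qpbar\otimes\Fil^0. \]
This does not change if $n$ is increased.

\section{An overconvergent Mellin transform, and bounds for ranks}\label{General}

Let $\chi_n(a)=\zeta_n^{\log a}$. For $n\ge2$ (for $n\ge3$ if $p=2$) this is a character of conductor $p^n$ of the cyclotomic $\Zp$-extension of $\Q$, and all such characters are conjugate. Its Gauss sum $G_n=\sum_a\chi_n(a)^{-1}\zeta_n^a$ is non-zero.

\subsection{Constructing the transform}

Let $f(b)=p^{-m}\log(1+p^mb)=b+\sum_{j\ge2}f_jb^j$. Let $\alpha_k\in\Zp[[X]]$ be the $k$-th forward difference at $b=0$ of the function $b\mapsto(1+X)^{f(b)-b}$, and put
\[ J=\sum_{k\ge0}\alpha_k\,(1+X)^k\,\partial_k,\qquad \partial_k=\frac1{k!}\Bigl(\frac d{dX}\Bigr)^k. \]
For rational $s$, we measure an element of $\RR_L^r$ by its supremum over the points with $v_p(X)=s$. For small $s$ this is the norm $|\cdot|_s$ above, and we use the same symbol. We extend it to $\cS^r$ by $|x_0+x_1\log X|_s=\max(|x_0|_s,|x_1|_s/s)$.

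\begin{lemma}\label{Convergence}
For $r\le\rho$, the series $J$ defines a continuous operator on $\cS^r$, and on the analytic functions on each disc $\Delta$. We have $|Jx|_s\le|x|_s$, and $J(1+X)^b=(1+X)^{f(b)}$ for $b\in\Zp$.
\end{lemma}

\begin{proof}
Consider a point with $v_p(X)=s\le\rho$, and put $\lambda=p^2qs\le1$. If $v_p(c)\ge u+2$, then $Z=(1+X)^c-1$ has valuation at least $\lambda$. Multiplying $c$ by $p$ replaces a lower bound $w\ge\lambda$ for this valuation by $\min(pw,w+1)\ge w+\lambda$. Now
\[ v_p(f_j)\ge(m-1)(j-1)\ge u+1+j, \]
so $Z_j=(1+X)^{f_j}-1$ has valuation at least $j\lambda$. Expand
\[ (1+X)^{f(b)-b}=\prod_{j\ge2}\ \sum_{i\ge0}Z_j^i\binom{b^j}{i}. \]
Each term is an integer-valued polynomial in $b$, of some degree $\delta$, times a coefficient of valuation at least $\delta\lambda$. The $k$-th difference kills the terms with $\delta<k$. Thus $v_p(\alpha_k)\ge k\lambda\ge4qsk$.

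By Cauchy's inequality on $\Delta$, the operator $\partial_k$ has norm at most $p^{3qsk}$. So the $k$-th term of $J$ has norm at most $p^{-sk}$, on $\Delta$ and therefore on $\RR_L^r$. Since $\partial_i\log X=(-1)^{i-1}X^{-i}/i$, Leibniz's rule gives $J(x\log X)=J(x)\log X+x'$, where $x'\in\RR_L^r$ and
\[ |x'|_s\le\sup_k kp^{-sk}\,|x|_s\le|x|_s/s. \]
The last assertion is Mahler's expansion, because $(1+X)^k\partial_k(1+X)^b=\binom bk(1+X)^b$.
\end{proof}

The operator $J$ is $L_0$-linear and commutes with $H$ and $N$. So $J\otimes1$ acts on $\NN^r$, and we denote it again by $J$. Polynomials in $X$ are dense among the analytic functions on $\Delta$, and $\log X$ is analytic on $\Delta$. Hence identities involving $J$ and $\Gamma_m$ can be checked on the functions $(1+X)^b$.

Suppose $n\ge2m+1$. Then $\chi_n(1+p^{n-m}c)=\zeta_m^c$. So for $a_0\in\Zp^\times$ and $j\in\Z$,
\begin{equation}\label{Phase}
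\sum_{a\in a_0\Gamma_{n-m}/\Gamma_n}\chi_n(a)^{-1}\zeta_n^{ja}=0\qquad\text{unless } ja_0\equiv1\pmod{p^m}.
\end{equation}
In particular $G_n=\sum_{a\in\Gamma_m/\Gamma_n}\chi_n(a)^{-1}\zeta_n^a$.

\begin{lemma}\label{Values}
Let $n\ge2m+1$ and $s_{n-m}\le r\le\rho$. For $x\in\NN^r$,
\[ G_n\,\theta_{n-m}(Jx)=\sum_{a\in\Gamma_m/\Gamma_n}\chi_n(a)^{-1}\zeta_n^a\,\sigma_a\theta_{n-m}(x). \]
\end{lemma}

\begin{proof}
As $\Gamma_m$ acts trivially on $\Dst$, we may take $x\in\cS^r$. By Lemma~\ref{Discs}(b), both sides are continuous linear forms in the restriction of $x$ to one disc $\Delta$. For $x=(1+X)^b$ the right side is
\[ \sum_a\chi_n(a)^{-1}\zeta_n^{a(1+p^mb)}=\chi_n(1+p^mb)\,G_n=\zeta_{n-m}^{f(b)}\,G_n, \]
which is the left side.
\end{proof}

\begin{proposition}\label{Bounded}
$J$ preserves $\Ddag$.
\end{proposition}

\begin{proof}
Let $x\in\Ddag$. By Lemma~\ref{Values} and Proposition~\ref{Known}(a), $Jx\in\Drig$. We must show that $Jx$ is bounded.

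Extend $|\cdot|_s$ to the fraction field $\mathbb K_s$ of $\Bt^s[\ell]$ as the Gauss norm with $|\ell|_s=1/s$. Then $\varphi:\mathbb K_s\to\mathbb K_{s/p}$ is an isometric isomorphism. For small $s$ we have $|\log X-\ell|_s\le1$, so this norm restricts to the one we defined on $\cS^r$.

The space $\mathbb K_s\otimes V=\mathbb K_s\otimes_{L_0}\Dst$ has two norms. The first, $\|\cdot\|_s$, is the supremum norm for a fixed basis of $V$. The second, $\|\cdot\|'_s$, is the tensor product of $|\cdot|_s$ with the restriction of $\|\cdot\|_s$ to $\Dst$. Each is a weighted supremum norm in a suitable basis, so
\[ \|\cdot\|_s\le\|\cdot\|'_s\le\kappa(s)\|\cdot\|_s \]
for some constant $\kappa(s)$. The map $\varphi\otimes1$ preserves $\Dst$, so it carries both norms at $s$ to the corresponding norms at $s/p$. Thus one constant $\kappa$ serves for all $s=p^{-j}$.

By Lemma~\ref{Convergence}, applied to the coordinates in an orthogonal basis of $\Dst$, we have $\|Jx\|'_s\le\|x\|'_s$ for small $s$. Hence $\|Jx\|_s\le\kappa\|x\|_s$ stays bounded as $s=p^{-j}\to0$. A basis of $\Ddag$ differs from a basis of $V$ by an element of $\mathrm{GL}_{2g}(\Bt^\dagger)$. So the coordinates of $Jx$ in such a basis are elements of $\RR$ which are bounded on these circles, and they therefore have bounded coefficients.
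\end{proof}

\begin{definition}
For $z\in\NN^r$ with $r\le\rho$, let $z_{(i)}=\psi^m((1+X)^{-1}\sigma_iz)$ and
\[ \LL z=\sum_{i\in\Zp^\times/\Gamma_m}(1+X)^{-\log i}\,\varphi^m(Jz_{(i)})\ \in\ \NN^{r/p^m}. \]
\end{definition}

\begin{proposition}\label{Mellin}
\begin{enumerate}[(a)]
\item $\LL$ is independent of the representatives $i$, and $\LL(\sigma_az)=(1+X)^{\log a}\LL z$ for $a\in\Zp^\times$.
\item If $z\in\HIw(K_\infty,V)$, then $\LL z\in\Ddag\cap\NN^{\rho/p^m}$, and
\begin{equation}\label{Interpolation}
p^n\,e_{\chi_n}(z)=G_n\,\theta_n(\LL z)\qquad\text{for every } n\ge2m+1.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $a\in\Gamma_m$ we have $z_{(ai)}=(1+X)^{(a-1)/p^m}\sigma_az_{(i)}$. Checking on the functions $(1+X)^b$ shows that
\[ J\bigl((1+X)^{(a-1)/p^m}\sigma_ax\bigr)=(1+X)^{p^{-m}\log a}Jx. \]
So each summand depends only on the class of $i$. The formula follows by translating $i$.

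(b) The first assertion follows from Proposition~\ref{Bounded}. Write $\sigma_iz=\sum_{j=0}^{p^m-1}(1+X)^j\varphi^m(x_{ij})$ with $x_{ij}\in\NN^\rho$, so that $x_{i1}=z_{(i)}$. Since $s_{n-m}\le\rho$,
\[ p^ne_{\chi_n}(z)=\sum_i\chi_n(i)^{-1}\sum_j\ \sum_{a\in\Gamma_m/\Gamma_n}\chi_n(a)^{-1}\zeta_n^{ja}\,\sigma_a\theta_{n-m}(x_{ij}). \]
The group $\Gamma_{n-m}$ fixes $\theta_{n-m}(x_{ij})$, so by \eqref{Phase} only $j=1$ contributes. By Lemma~\ref{Values}, the sum equals $G_n\sum_i\chi_n(i)^{-1}\theta_{n-m}(Jz_{(i)})=G_n\theta_n(\LL z)$.
\end{proof}

\subsection{Vanishing of determinants}

Let $\theta:\BdR^+\to C$ be the reduction map. For $w\in\Bt^\dagger\otimes\bigwedge^kV$, let $U(w)$ be the smallest subspace of $\Qpur\otimes\bigwedge^kV$ such that $w\in\Bt^\dagger\otimes_{\Qpur}U(w)$.

\begin{lemma}\label{Vanishing}
For all large $n$, we have $\pi\theta\iota_n(w)=0$ if and only if $\Fr^{-n}U(w)\subset W_k$.
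\end{lemma}

\begin{proof}
Write $w=\sum w_j\otimes v_j$, where the $v_j$ form a basis of $U(w)$ and the $w_j$ are linearly independent over $\Qpur$. The span of the $w_j$ meets $W(C^\flat)$ in a lattice, whose reduction is an $\overline{\mathbb F}_p$-subspace of $C^\flat$ of the same dimension. The residue field of $C^\flat$ is $\overline{\mathbb F}_p$, so this subspace has a basis with distinct valuations. We may therefore assume that the $w_j$ lie in $W(C^\flat)$, and that their reductions $\bar w_j$ are non-zero and have distinct valuations.

By overconvergence, the first Teichm\"uller term of $\theta\iota_n(w_j)$ dominates when $n$ is large. So $v_p(\theta\iota_nw_j)=s_nv(\bar w_j)$. Now
\[ \pi\theta\iota_n(w)=\sum_j\theta\iota_n(w_j)\cdot\pi(\Fr^{-n}v_j). \]
In a fixed basis, the coordinates of the vectors $\pi(\Fr^{-n}v_j)$ lie in a finite-dimensional $\Qpur$-subspace of $C$ which does not depend on $n$. The valuations of its non-zero elements fall into finitely many classes modulo $\Z$. Since $s_n\to0$, for large $n$ the non-zero terms in each coordinate of the sum have distinct valuations. So the sum is zero exactly when every $\pi(\Fr^{-n}v_j)$ is zero.
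\end{proof}

Fix $z_1,\dots,z_h\in\HIw(K_\infty,V)$. From now on these subscripts index classes, not layers. Let $k(\chi)$ be the dimension of the span of the $e_\chi(z_j)$. For $I\subset\{1,\dots,h\}$ put $w_I=\bigwedge_{j\in I}\LL z_j$, and define
\[ k_n=\max\{|I| \;:\; \Fr^{-n}U(w_I)\not\subset W_{|I|}\}. \]
By Lemma~\ref{Period}, $k_n$ depends only on $n$ modulo $d$.

\begin{theorem}\label{Local}
We have $k(\chi_n)\le k_n$ for every $n\ge2m+1$, with equality for all large $n$.
\end{theorem}

\begin{proof}
Let $n\ge2m+1$. By \eqref{Interpolation}, $\theta_n(\LL z_j)$ lies in $C\otimes\Fil^0$. So $\iota_n(\LL z_j)\in\BdR^+\otimes V$ by \eqref{Lattice}, and $\pi\theta\iota_n(w_I)$ is a non-zero multiple of $\bigwedge_{j\in I}e_{\chi_n}(z_j)$. The equality for large $n$ now follows from Lemma~\ref{Vanishing}.

Next let $n\ge2m+1$ be arbitrary, and suppose $|I|=k>k_n$. The element $w_I$ lies in $\Bt^{\rho/p^m}[\ell,1/t]\otimes\bigwedge^kV$. A linear form which kills $U(w_I)$ kills $w_I$ on a thinner annulus, and hence on this one, because restriction is injective. Therefore
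\[ \iota_n(w_I)\in\BdR\otimes_{\Qpur}\Fr^{-n}U(w_I)\subset\BdR\otimes_{\Qpur}W_k. \]
It also lies in $\BdR^+\otimes\bigwedge^kV$, hence in $\BdR^+\otimes_{\Qpur}W_k$. Thus $\pi\theta\iota_n(w_I)=0$.
\end{proof}

\subsection{Bounds for ranks}

Let $\Q_\infty$ be the cyclotomic $\Zp$-extension of $\Q$. For a finite order character $\chi$ of $\Gal(\Q_\infty/\Q)$, let $c(\chi)=\dim_{\Qpbar}H^1_f(\Q,V\otimes\chi^{-1})$. By Shapiro's lemma, $c(\chi)=c_n$ when the restriction of $\chi$ to $G_F$ has order $p^n$.

\begin{lemma}\label{Global}
There are $z_1,\dots,z_h\in\HIw(K_\infty,V)$, fixed by the torsion subgroup of $\Zp^\times$, such that $c(\chi)\ge h-k(\chi)$ for every $\chi$, with equality for all but finitely many $\chi$.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of $p$, $\infty$ and the bad primes of $B$. Let $\mathbf H^i$ be the $\Sigma$-ramified Iwasawa cohomology of $V$ over $\Q_\infty$. It is finitely generated over the principal ideal domain $\Zp[[\Gal(\Q_\infty/\Q)]][1/p]$, and there are exact sequences
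\[ 0\to\mathbf H^1\otimes_\chi\Qpbar\to H^1(G_{\Q,\Sigma},V\otimes\chi^{-1})\to\operatorname{Tor}_1(\mathbf H^2,\Qpbar(\chi))\to0. \]
Take a basis of a free complement to the torsion of $\mathbf H^1$. Its $h$ specializations in the middle term are independent for every $\chi$, and they form a basis for all but finitely many $\chi$.

For an abelian variety, the local $H^1$ of $V\otimes\chi^{-1}$ vanishes away from $p$, and at $p$ we have $H^1_f=H^1_g=\ker\exp^*$ (\cite[\S3]{BK}). So $c(\chi)$ is the dimension of the kernel of $\exp^*$ on the middle term. Take for the $z_j$ the restrictions of the basis to $K_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $[F\cap\Q_\infty:\Q]=p^a$. For $n\ge1$ we have $c_n=c(\chi_{n'})$, where $n'=n+a+1$ if $p$ is odd and $n'=n+a+2$ if $p=2$. If $n\ge2u+8$, then $n'\ge2m+1$. Put $r_{n\bmod d}=h-k_{n'}$, and combine Lemma~\ref{Global} with Theorem~\ref{Local}.
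\end{proof}

\section{Low levels, and finiteness of ranks for supersingular elliptic curves}\label{Low}

In this section $B$ has potentially good reduction at $p$, and $z_1,\dots,z_h$ are the classes of Lemma~\ref{Global}.

\subsection{Splittings of the Hodge filtration}

In this subsection we assume $d=1$, and we write $k_\infty$ for the common value of the $k_n$. Then $c_n=h-k_\infty$ for all large $n$. So by Lemma~\ref{Global},
\begin{equation}\label{Criterion}
\text{$A$ has bounded Selmer corank if $c(\chi)=0$ and $k(\chi)\le k_\infty$ for some $\chi$.}
\end{equation}
Put $k=k_\infty+1$. By Lemma~\ref{Period}, $W_k=\Qpur\otimes W$, where $W=\bigwedge^kV\cap\ker\pi$ is a subrepresentation. For $|I|=k$ we have $w_I\in\Bt^\dagger\otimes W$.

For a potentially crystalline representation $V'$, put $\DD(V')=\Qpbar\otimes\DdR(V')$. It carries a filtration, and Fontaine's linear action of the Weil group of $\Qp$. Write $\DD=\DD(V)$. The subspace $\mathfrak g=\mathfrak i+\Qp$ of $\End(V)$ is Galois stable.

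\begin{definition}
A complement $R$ to $\Fil^0$ in $\DD$ is \emph{admissible} if the projector onto $R$ along $\Fil^0$ lies in $\DD(\mathfrak g)$.
\end{definition}

\begin{lemma}\label{Projector}
If $R$ is admissible, then $\DD(W)$ maps to zero in $\bigwedge^k(\DD/R)$.
\end{lemma}

\begin{proof}
Since $\mathfrak g$ preserves $W$, the projector preserves $\DD(W)$ when it acts on $\bigwedge^k\DD$ as a derivation. This action is semisimple, and its kernel is $\bigwedge^k\Fil^0=\Fil^0\bigwedge^k\DD$. We have $C\otimes\Fil^0\DdR(W)=\pi(C\otimes W)=0$. So $\DD(W)$ lies in the sum of the other eigenspaces, which is the kernel of the map to $\bigwedge^k(\DD/R)$.
\end{proof}

\begin{proposition}\label{Refined}
If some admissible $R$ is stable under the Weil group, then $k(\chi)\le k_\infty$ for every $\chi$. Hence $A$ has bounded Selmer corank as soon as $c_n=0$ for one $n\ge0$.
\end{proposition}

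\begin{proof}
Extend the coefficients to a large finite extension of $\Qp$. Then $\DD/R$ corresponds to a quotient of the $(\varphi,\Gal(L/\Qp))$-module $\Dst$, and so to a quotient $(\varphi,\Gamma)$-module $\NN'$ of $\bigcup\NN^r$, of rank $g$. The operator $\LL$ and the maps $\theta_n$ are defined on $\NN'$ by the same formulas. We define $e_\chi:(\NN')^{\psi=1}\to\DD/R$ by using $p^{-n}\theta_n$ in place of $\exp^*$. Proposition~\ref{Mellin}(a) and \eqref{Interpolation} hold with the same proofs.

Let $\mathcal V$ be the part of $(\NN')^{\psi=1}$ fixed by the torsion of $\Zp^\times$. By \cite[\S4.4]{KPX}, it is the module of sections of a coherent sheaf on the open disc of characters of $\Zp^\times/\mathrm{torsion}$. Its fibre at $\chi$ injects into $H^1(\NN'\otimes\chi^{-1})$, and its $\chi$-eigenspace is $H^0(\NN'\otimes\chi^{-1})$. The Frobenius eigenvalues on $\DD$ have weight $-1$. So for $\chi$ of finite order $H^0$ vanishes, and by duality so does $H^2$. The Euler characteristic formula then gives $\dim H^1=g$ (\cite{Liu}). Thus $\mathcal V$ is locally free of rank at most $g$ at every $\chi$ of finite order.

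Fix a large $n$. The map $\HIw(K_\infty,V)\otimes_{\chi_n}\Qpbar\to H^1(\Qp,V\otimes\chi_n^{-1})$ is onto, and $\exp^*$ maps the target onto $\Fil^0\cong\DD/R$. So $e_{\chi_n}$ identifies the fibre of $\mathcal V$ at $\chi_n$ with $\DD/R$. By Proposition~\ref{Mellin}(a), $\LL$ induces a linear map from the completed stalk of $\mathcal V$ at $\chi_n$ to the completed stalk of $\NN'$ at $\zeta_n-1$. Here the two complete local rings are identified by $\sigma_a\mapsto(1+X)^{\log a}$. By \eqref{Interpolation} this map is an isomorphism on fibres, so it is an isomorphism.

Now suppose that $k(\chi)\ge k$ for some $\chi$, and choose $I$ with $|I|=k$ such that the $e_\chi(z_j)$, $j\in I$, are independent. They lie in $\Fil^0$, so they stay independent modulo $R$. Hence the $z_j$ are independent in the fibre of $\mathcal V$ at $\chi$. As the disc is connected, they are independent in every completed stalk. By the previous paragraph, $w_I$ has non-zero image in $\bigwedge^k\NN'$. But $w_I$ lies in $\RR[y]\otimes\Dst(W)$, so this image is zero by Lemma~\ref{Projector}. This is a contradiction, and the last assertion follows from \eqref{Criterion}.
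\end{proof}

\subsection{The transform (revisited), for abelian local fields}

Suppose that $p$ is odd and that $B$ has good reduction over $K_\nu$, where $\nu\ge1$. We take $L=K_\nu$ and $u=\nu$. Then $D=\Dst$ is a $\Qp$-vector space with commuting actions of $\varphi$ and $(\Z/p^\nu\Z)^\times$. We have $\NN^r=\RR^r\otimes D$ and $\DD=\Qpbar\otimes D$, and the inertia group acts on $\DD$ through $(\Z/p^\nu\Z)^\times$.

\begin{proposition}\label{Abelian}
\begin{enumerate}[(a)]
\item For $z\in\HIw(K_\infty,V)$, both $z$ and $\LL z$ lie in $\RR^+\otimes D$. For $n>\nu$ we have
\[ p^ne_{\chi_n}(z)=\mathbf G_n\,\theta_n(\LL z),\qquad\text{where }\ \mathbf G_n=\sum_{a\in(\Z/p^n\Z)^\times}\chi_n(a)^{-1}\zeta_n^a\otimes\sigma_a\in\End_{\Qpbar}(\DD). \]
\item We have $k(\chi_n)\le k_n$ for every $n\ge2\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The residue pairing identifies $\RR/\RR^+$ with the locally analytic functions on $\Zp$, and $\psi$ becomes $\phi(x)\mapsto\phi(px)$. So the image of $z$ is a $D$-valued function with $\phi(px)=\varphi(\phi(x))$. No eigenvalue of $\varphi$ on $D$ is a power of $p$, so the Taylor series of $\phi$ at $0$ vanishes. The functional equation then gives $\phi=0$. Thus $z\in\RR^+\otimes D$. Consequently \eqref{Trace} and the formula of Proposition~\ref{Known}(b) hold for $z$ and all $n\ge\nu$.

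Let $x=(1+X)^b\otimes\delta$. From the definition, $\LL x=0$ if $p\mid b$, and otherwise
\[ \LL x=(1+X)^{\log b}\otimes\sigma_b^{-1}\delta. \]
These elements span a dense subspace of $\RR^+\otimes D$, which is the space of $D$-valued distributions on $\Zp$. So $\LL$ is given on this space by restricting to $\Zp^\times$, twisting, and pushing forward by $\log$. In particular it preserves $\RR^+\otimes D$.

It remains to show that $\sum_a\chi_n(a)^{-1}\sigma_a\theta_n(x)=\mathbf G_n\theta_n(\LL x)$. The left side is
\[ \sum_a\chi_n(a)^{-1}\zeta_n^{ab}\otimes\sigma_a\varphi^{-n}\delta. \]
If $p\mid b$, this vanishes, because $1+p^{n-1}\Zp$ fixes $\zeta_n^b$ and $D$ while $\chi_n$ is non-trivial on it. If $p\nmid b$, the substitution $a\mapsto a/b$ gives the right side.

(b) If $n\ge2\nu$, then $1+p^{n-\nu}\Zp$ acts trivially on $D$, and $\chi_n(1+p^{n-\nu}c)=\zeta_\nu^c$. As in \eqref{Phase}, only the terms with $a\equiv1\pmod{p^\nu}$ contribute to $\mathbf G_n$, so $\mathbf G_n$ is the scalar $G_n$. Thus \eqref{Interpolation} holds for $n\ge2\nu$. Since $\RR^+\subset\Bt^r$ for every $r$, the proof of Theorem~\ref{Local} applies.
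\end{proof}

\subsection{Finite bounds for ranks}

Let $E$ have good supersingular reduction above $p$, and suppose first that no $E^\tau$ has formal complex multiplication. Then $d=1$. We have $\DD=\bigoplus_\tau\DD_\tau$ and $\Fil^0=\bigoplus_\tau\Fil_\tau$, where $\Fil_\tau$ is a line in the plane $\DD_\tau$.

By Serre's theorem, $\mathfrak s=[\mathfrak i,\mathfrak i]$ is a subalgebra of $\bigoplus_\tau\mathfrak{sl}(V_\tau)$ which surjects onto each factor. By Goursat's lemma it is a product of diagonals. That is, there is an equivalence relation on the $\tau$, and $\mathfrak s$ is cut out by Lie algebra isomorphisms $\mathfrak{sl}(V_\tau)\cong\mathfrak{sl}(V_{\tau'})$ for $\tau\sim\tau'$. Since $\mathfrak s$ is Galois stable, so is this system of isomorphisms.

\begin{proof}[Proof of Theorem~\ref{Generic}]
If $\tau\sim\tau'$, then on an open subgroup $V_{\tau'}$ is a twist of $V_\tau$ by a character. The two determinants are equal, so the square of the character is trivial. By Tate's theorem (\cite{Tate}) the formal groups are then isogenous over $\Qpbar$, so $\tau=\tau'$. Thus $\mathfrak s=\bigoplus\mathfrak{sl}(V_\tau)$, and $\bigoplus R_\tau$ is admissible for any lines $R_\tau\ne\Fil_\tau$.

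The Weil group permutes the $\DD_\tau$, and the stabilizer of $\tau$ acts on $\DD_\tau$ through the powers of the linearized Frobenius. In each orbit, choose an eigenline of Frobenius in one $\DD_\tau$, and take its translates. If Frobenius is scalar, a general choice avoids all the $\Fil_\tau$. If it is not scalar, no $\Fil_\tau$ is an eigenline: otherwise Frobenius would be an endomorphism of the filtered module, and so would give a non-scalar Galois endomorphism of $V_\tau$. Now apply Proposition~\ref{Refined}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KimSetting}]
Put $K=F_\mfp$ and $G=\Gal(K/\Qp)$. By local class field theory, $\Gal(F_{\infty,\mfp}/\Qp)$ is a quotient of $\Zp^\times$. So $G$ is cyclic, and $K$ lies in an unramified extension of $K_\nu$. Hence $B$ has good reduction over $K_\nu$. The subfield of $K$ of degree $p^{\nu-1}$ is a layer of $\Q_\infty\Qp$. Local and global degrees agree in $F_\infty/\Q$, so $[F\cap\Q_\infty:\Q]=p^{\nu-1}$, and $c_n=c(\chi_{n+\nu})$ for $n\ge1$.

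\emph{Cases (c) and (d).} Here $d=1$ and $d=2$ respectively. The claim follows from Proposition~\ref{Abelian}(b), Theorem~\ref{Local} and Lemma~\ref{Global}.

\emph{Choice of $R$ when $M=\Qp$.} Let $D_E=\Dcris(V_pE|_{G_K})$. It is a plane over $\Qp$ on which $\varphi$ has slope $-1/2$, so $\varphi$ is not scalar. We identify the embeddings $\tau$ with the elements of $G$. Then $\Dcris(V|_{G_K})=D_E\otimes\Qp[G]$, where $G$ permutes the summands and the summand $\tau$ has filtration $\Fil_\tau$. The inertia group acts on $\DD$ through $G$, and the Weil group acts through the group generated by $G$ and $\varphi\otimes1$.

We make the following observation. If $j\in\mathrm{PGL}(D_E)$ commutes with $\varphi$ and fixes some $\Fil_\tau$, then $j=1$. Indeed, by the full faithfulness of $\Dcris$, $j$ comes from a Lie algebra automorphism of $\mathfrak{sl}(V_\tau)$ which commutes with $G_K$, and the image of $G_K$ is open.

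By Galois stability, the equivalence classes are the cosets of a subgroup $\langle\eta\rangle\subset G$, and
\[ \DD(\mathfrak s)=\Bigl\{(x_\tau)\in\bigoplus_\tau\mathfrak{sl}(\DD_\tau) \;:\; x_{\eta\tau}=jx_\tau j^{-1}\Bigr\} \]
for a single $j\in\mathrm{PGL}(D_E)$. This $j$ commutes with $\varphi$ and takes $\Fil_\tau$ to $\Fil_{\eta\tau}$. Choose a line $R_0\subset\Qpbar\otimes D_E$ which is fixed by $j$, and if possible also by $\varphi$. When $j=1$ this is possible. So $R_0$ is always fixed by a non-trivial element which commutes with $\varphi$, and by the observation $R_0\ne\Fil_\tau$ for all $\tau$.

Put $R=R_0\otimes\Qp[G]$. The involution which is $1$ on $R$ and $-1$ on $\Fil^0$ lies in $\DD(\mathfrak s)$. So $R$ is admissible, and it is stable under inertia.

\emph{Case (a).} Let $n>\nu$ and $|I|=k=k_\infty+1$. Then $w_I\in\RR^+\otimes\Dst(W)$, so $\theta_n(w_I)\in\DD(W)$. By Lemma~\ref{Projector}, it maps to zero in $\bigwedge^k(\DD/R)$. Since $\mathbf G_n$ preserves $R$, Proposition~\ref{Abelian}(a) shows that the same is true of $\bigwedge_{i\in I}e_{\chi_n}(z_i)$. This element lies in $\bigwedge^k\Fil^0$, so it is zero. Thus $k(\chi_n)\le k_\infty$ for all $n>\nu$, and \eqref{Criterion} applies.

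\emph{Case (b).} Lift $j$ to $\mathrm{GL}(D_E)$. Taking determinants shows that $j\varphi=\pm\varphi j$. With the minus sign, $j$ would identify $V_\tau$ with the unramified quadratic twist of $V_{\eta\tau}$, which we have excluded. So $j$ and $\varphi$ have a common eigenline, $R$ is stable under the Weil group, and Proposition~\ref{Refined} applies.
\end{proof}

\begin{remark}
Kim does not assume that his $\Zp$-extension is cyclotomic, but his hypotheses imply it. As $F_{\infty,\mfp}/\Qp$ is abelian, the additive character defining $F_\infty$ agrees on the inertia group at $\mfp$ with a multiple of the cyclotomic logarithm. Since $\mfp$ is the only prime above $p$, the difference is unramified everywhere, and so it is zero.
\end{remark}

\subsection{Appendix: what is not proved}\label{Limits}

The exact analogue of Mazur's theorem would say that $c_n=0$ for any one $n\ge0$ implies bounded Selmer corank, for every $A$. We have proved this in the situations of Proposition~\ref{Refined}, Theorem~\ref{Generic} and Theorem~\ref{KimSetting}(a),(b). In general we fall short in two ways.

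First, we may need $d$ characters. The period cannot be removed from the local Theorem~\ref{Local}. For $p$ odd and an elliptic curve over $\Qp$ with $a_p=0$, take a non-zero class in the kernel of one of Kobayashi's Coleman maps (\cite{Kobayashi}), fixed by the torsion of $\Zp^\times$. Then $e_{\chi_n}$ vanishes on it for one parity of $n$, and is non-zero for all large $n$ of the other parity. So removing the second character from Theorem~\ref{KimSetting}(d) would need a global argument.

Second, for general $A$ we say nothing about the levels below $2u+8$, and we have not tried to optimize the constant $8$. Finally, like Mazur's theorem, our results assume finiteness at some finite level. They do not prove that such a level always exists.

\end{document}
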